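\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\TT{\mathcal T}
\newcommand\BB{\mathcal B}
\newcommand\KK{\mathcal K}
\newcommand\Sn{\mathfrak S_n}
\newcommand\bu{\mathbf u}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\des{des}

\title[From the cube to the lecture hall simplex]{A transfer map from the cube to the lecture hall simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

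\begin{document}

\begin{abstract}
We associate to each permutation of $n$ letters a unimodular simplex inside the $n$-dimensional lecture hall simplex. These simplices form a regular flag triangulation, with an explicit shelling in which each simplex is attached along as many facets as its permutation has descents. This proves a conjecture of Beck, Braun, K\"oppe, Savage and Zafeirakopoulos constructively, and it gives a piecewise unimodular bijection from the unit cube to the lecture hall simplex. We also settle their question whether the braid triangulation of the cube can be imposed on the lecture hall simplex: a lattice triangulation of this combinatorial type exists if and only if $n\le 3$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
Lecture hall partitions were introduced by Bousquet-M\'elou and Eriksson \cite{BME97}. Those with bounded largest part are the lattice points in dilates of the \emph{lecture hall simplex}
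\[
P_n=\Big\{\,x\in\R^n \;\Big|\; 0\le \frac{x_1}{1}\le\frac{x_2}{2}\le\dots\le\frac{x_n}{n}\le 1\,\Big\}.
\]
Corteel, Lee and Savage \cite{CLS05} showed that $tP_n$ contains $(t+1)^n$ lattice points. So $P_n$ is Ehrhart equivalent to the cube $[0,1]^n$, and its $h^*$-polynomial is the Eulerian polynomial; see also \cite{SS12}.

For the cube, the Eulerian polynomial has a geometric explanation. The hyperplanes $y_i=y_j$ cut out the \emph{braid triangulation} $\BB_n$, whose maximal simplices correspond to the permutations $\pi\in\Sn$. It has a shelling in which the simplex of $\pi$ is attached along $\des(\pi)$ facets, where $\des$ counts descents. Its minimal non-faces are the \emph{Sperner pairs}, i.e., the pairs of incomparable subsets of $[n]$.

Beck, Braun, K\"oppe, Savage and Zafeirakopoulos \cite[Conjecture~6.1]{BBKSZ16} conjectured that $P_n$ has a regular, flag, unimodular triangulation with the same features: a shelling indexed by $\Sn$ in which $\pi$ is attached along $\des(\pi)$ facets, and as many minimal non-faces as there are Sperner pairs. (Their simplex $R_{n+1}$ is unimodularly equivalent to $P_n$ by \cite[Section~3]{BBKSZ16}.) They also raised the question whether a deformed version of $\BB_n$ can be imposed on $P_n$. This would parallel Stanley's transfer map \cite{Sta86}, which carries the canonical triangulation of an order polytope to a triangulation of the chain polytope.

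Regular, flag, unimodular triangulations of $P_n$ are constructed in \cite{BBKSZ16,HPPS21} by means of chimney polytopes. Br\"and\'en and Solus \cite{BS19} gave a partial answer to the conjecture using quadratic Gr\"obner bases. Further families of $s$-lecture hall simplices are triangulated in \cite{HOT18,CJP25}. The conjecture of \cite{HOT18} for arbitrary $s$ is not addressed here.

One point should be made clear. If an arbitrary labeling by permutations is allowed, the conjecture already follows from these existence results: a regular triangulation is shellable and its $h$-vector is Eulerian here, so labels can be assigned by counting. That argument gives no rule connecting a permutation to its simplex, and it says nothing about $\BB_n$. The contribution of this paper is such a rule, together with the answer to the question on $\BB_n$.

\subsection*{Main results}
We split a permutation $\pi$ recursively at largest and smallest letters, and we split $P_n$ in parallel. This defines a lattice simplex $\Delta(\pi)\subseteq P_n$ and a set $D(\pi)$ of its vertices (Definition~\ref{def:simplex}).

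\begin{theorem*}
The simplices $\Delta(\pi)$, $\pi\in\Sn$, form a regular, flag, unimodular triangulation $\TT_n$ of $P_n$. It has a shelling in which $\Delta(\pi)$ is attached along the facets opposite to the vertices in $D(\pi)$, and $|D(\pi)|=\des(\pi)$. The number of minimal non-faces of $\TT_n$ is the number of Sperner pairs of $[n]$.
\end{theorem*}

Matching this shelling with the one of $\BB_n$ gives a transfer map $[0,1]^n\to P_n$, a bijection which is unimodular on each half-open simplex of $\BB_n$. Our second result shows that for $n\ge4$ no such map is continuous.

\begin{theorem*}
The simplex $P_n$ has a lattice triangulation isomorphic to $\BB_n$ as a simplicial complex if and only if $n\le3$.
\end{theorem*}

In Section~\ref{sec:runs} we introduce a class of simplices which is closed under a splitting operation. In Section~\ref{sec:triang} we show that the splittings fit together to a triangulation. Permutations and the shelling are treated in Section~\ref{sec:shelling} and the transfer map in Section~\ref{sec:transfer}. The second theorem is proved in Section~\ref{sec:braid}.

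\section{Runs and their Splittings}\label{sec:runs}

\subsection{Notations}
The \emph{length} of a lattice segment is the number of its lattice points minus one. A segment is \emph{long} if its length is at least $2$. For a lattice simplex $S\subseteq\R^n$, let $\Lambda(S)$ be the set of points of $\Z^{n+1}$ in the linear span of $S\times\{1\}$. We call $S$ the \emph{free join} of its faces $S_1,\dots,S_r$, and write $S=S_1*\dots*S_r$, if $\Lambda(S)=\Lambda(S_1)\oplus\dots\oplus\Lambda(S_r)$. Thus $S$ is unimodular if and only if it is the free join of its vertices.

Let $w$ be a point in the relative interior of an edge $[x,y]$ of a triangulation. The \emph{edge subdivision} at $w$ cuts each simplex containing $[x,y]$ into two halves, obtained by replacing $x$ or $y$ by $w$. The following is well known; see \cite{Gal05} for flagness.

\begin{lemma}\label{lem:edge}
An edge subdivision of a regular flag triangulation is regular and flag.
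\end{lemma}

\begin{proof}
Let $h$ be a convex function inducing the old triangulation. Let $g$ be affine on the new simplices, with value $1$ at $w$ and $0$ at all other vertices. On each old simplex, $g$ is zero or a minimum of two distinct affine functions. So $h-\delta g$ induces the new triangulation for small $\delta>0$.

Let $V$ be a clique of the new triangulation. It does not contain both $x$ and $y$. If $w\notin V$, then $V$ is an old face which has not been subdivided. If $w\in V$, then $(V\setminus\{w\})\cup\{x,y\}$ is an old clique, hence an old face, and $V$ is a face of one of its halves.
\end{proof}

\subsection{Definitions}

\begin{definition}
Let $1\le a\le b+1$. A \emph{run of type $[a,b]$} is a sequence $\bu=(u_{a-1},u_a,\dots,u_b)$ in $\Z^n$ whose \emph{directions}
\[
d_i=(u_{i-1}-u_i)/i,\qquad a\le i\le b,
\]
are part of a basis of $\Z^n$. We also write $\bu$ for the simplex with these vertices. For $a=b+1$ the run is a point. Otherwise we call $b$ its \emph{top index}.
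\end{definition}

The simplex $P_n$ is a run of type $[1,n]$, with $u_k=(0,\dots,0,k+1,\dots,n)$ and the unit vectors as directions.

\begin{lemma}\label{lem:long}
The long edges of a free join of runs are exactly the edges $[u_{i-1},u_i]$, $i\ge2$, of these runs. Such an edge has length $i$.
\end{lemma}

\begin{proof}
For $j\ge i+2$, two of the coordinates of $u_i-u_j$ with respect to the directions are consecutive integers, so this vector is primitive. If $x$ and $y$ belong to different runs, then $(x,1)-(y,1)$ has the primitive component $(x,1)$ in one direct summand, so it is primitive.
\end{proof}

\subsection{Splitting a Run}
Let $\bu$ be a run of type $[a,b]$ with $a\le b$. Put $f_k=d_k+\dots+d_b$ and $f_{b+1}=0$, and define lattice points
\[
w_k=u_k-kf_{k+1},\qquad a-1\le k\le b.
\]
Then $w_b=u_b$, and for $k<b$ we have
\begin{equation}\label{eq:w}
w_k-w_{k+1}=f_{k+1},\qquad w_k=\frac{u_k+k\,w_{k+1}}{k+1}.
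\end{equation}
For $a-1\le k\le b-1$ let
\[
\bu_k'=(u_{a-1},\dots,u_{k-1},w_k),\qquad
\bu_k''=(w_{k+1},u_{k+1},\dots,u_{b-1}),
\]
and let $C_k$ be the convex hull of these two sequences. If $a\ge2$, let moreover
\[
\bu^\circ=(w_{a-1},u_{a-1},\dots,u_{b-1}).
\]
The \emph{cells} of $\bu$ are $C_{a-1},\dots,C_{b-1}$, together with $\bu^\circ$ if $a\ge2$.

\begin{proposition}\label{prop:split}
\leavevmode
\begin{enumerate}
\item Subdividing the edge $[u_k,w_{k+1}]$ at $w_k$ for $k=b-1,b-2,\dots,\max(a-1,1)$ triangulates $\bu$ into its cells.
\item The sequences $\bu_k'$, $\bu_k''$ and $\bu^\circ$ are runs of types $[a,k]$, $[k+1,b-1]$ and $[a-1,b-1]$, respectively, and $C_k=\bu_k'*\bu_k''$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put
\begin{equation}\label{eq:S}
S_k=\conv(u_{a-1},\dots,u_{b-1},w_k),
\end{equation}
so that $S_b=\bu$. By \eqref{eq:w}, for $k\ge1$ the point $w_k$ lies in the relative interior of the edge $[u_k,w_{k+1}]$ of $S_{k+1}$. The two halves are $C_k$ and $S_k$. The last remaining simplex is $S_{a-1}=\bu^\circ$ if $a\ge2$. If $a=1$, it is $S_1$, which equals $C_0$ because $w_0=u_0$.

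(2) We have $u_{k-1}-w_k=kf_k$ and $w_k-u_k=-kf_{k+1}$. So the directions are
\begin{align*}
&d_a,\dots,d_{k-1},f_k &&\text{for $\bu_k'$ (none if $k=a-1$),}\\
&{-f_{k+2}},d_{k+2},\dots,d_{b-1} &&\text{for $\bu_k''$ (none if $k=b-1$),}\\
&{-f_a},d_a,\dots,d_{b-1} &&\text{for $\bu^\circ$.}
\end{align*}
The third list is a basis of $\Z d_a+\dots+\Z d_b$. So is the union of the first two lists with the vector $w_k-w_{k+1}=f_{k+1}$. Hence the three sequences are runs and the join is free.
\end{proof}

\section{The Triangulation}\label{sec:triang}

We split $P_n$, then split the runs occurring in its cells, and continue until only points remain. The top index drops at each step, so this terminates with a dissection $\TT_n$ of $P_n$ into unimodular simplices. We have to show that the subdivisions of neighboring cells agree.

\begin{definition}
A triangulation of \emph{level $b$} is a lattice triangulation of $P_n$ together with an orientation of its long edges and a decomposition of each maximal simplex as a free join of runs, such that
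\begin{enumerate}
\item all top indices are at most $b$,
\item each long edge $[u_{i-1},u_i]$ of each run is oriented from $u_{i-1}$ to $u_i$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:round}
Let $\KK$ be a triangulation of level $b\ge2$. In each maximal simplex, replace every run of top index $b$ by one of its cells, in all possible ways. The resulting simplices form a triangulation of level $b-1$, which arises from $\KK$ by edge subdivisions.
\end{proposition}

\begin{proof}
For $1\le k\le b-1$, a \emph{$k$-tail} is a face $\gamma$ of $\KK$ whose vertices form an oriented path $(u_k,\dots,u_b)$ with edge lengths $k+1,\dots,b$. By Lemma~\ref{lem:long}, the tails in a maximal simplex are precisely the final segments of this form of its runs of top index $b$. The points $w_k$ and $w_{k+1}$ depend only on $\gamma$, and we write $w_\gamma=w_k$. By \eqref{eq:w}, this point lies in the relative interior of $\gamma$.

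For $k=b-1,\dots,1$ in turn, subdivide $[u_k,w_{k+1}]$ at $w_\gamma$ for all $k$-tails $\gamma$, in any order. A maximal simplex $S$ of $\KK$ contains $w_\gamma$ if and only if $\gamma$ is a face of $S$. Hence the steps affecting $S$ are exactly those of Proposition~\ref{prop:split}(1) for its runs of top index $b$, and for each run they occur in the correct order. Steps for different runs take place in disjoint faces of $S$, so they commute. It follows that each segment is an edge when its turn comes, and that we obtain the simplices in the statement. By Proposition~\ref{prop:split}(2), these are free joins of runs with top indices at most $b-1$.

It remains to orient the long edges consistently. A long edge of $\KK$ which survives is traversed in its old direction by each new run containing it. Every other long edge has the form $[u_{k-1},w_k]$ or $[w_k,u_k]$, so it joins some $w_\gamma$ to a vertex $v$ of $\KK$. Orient it towards $v$ if $v\in\gamma$, and towards $w_\gamma$ otherwise. This rule does not refer to a maximal simplex, and it agrees with the order of the vertices in all new runs.
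\end{proof}

\begin{corollary}\label{cor:triang}
The dissection $\TT_n$ is a regular, flag, unimodular triangulation of $P_n$.
\end{corollary}

\begin{proof}
The simplex $P_n$ with its faces is a triangulation of level $n$. By Proposition~\ref{prop:round}, edge subdivisions lead to a triangulation of level $1$. This is $\TT_n$, since splitting a run of type $[1,1]$ only writes it as the free join of its two vertices. Now apply Lemma~\ref{lem:edge}.
\end{proof}

\section{Permutations and the Shelling}\label{sec:shelling}

\subsection{The Simplex of a Word}
Let $W(a,b)$ be the set of words consisting of $b-a+1$ distinct letters from $[b]$, so that $W(1,n)=\Sn$. We decompose such words at extreme letters. Decompositions of this kind are classical, and the min-max trees of Hetyei and Reiner \cite{HR98} also use both extremes. In our case a sign prescribes which one is used.

\begin{definition}\label{def:simplex}
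Let $\bu$ be a run of type $[a,b]$, let $\pi\in W(a,b)$ and let $\varepsilon\in\{+,-\}$. We define a simplex $\Delta^\varepsilon(\bu,\pi)$ with signed vertices. If $\bu$ is a point, it is this point with the sign $\varepsilon$. Otherwise let $\ell=b$ if $\varepsilon=+$, and let $\ell=1$ if $\varepsilon=-$. All relabelings below are increasing bijections.
\begin{enumerate}
\item Suppose that $\ell$ does not occur in $\pi$, which forces $a\ge2$. The relabeling $[b]\setminus\{\ell\}\to[b-1]$ turns $\pi$ into a word $\pi^\circ\in W(a-1,b-1)$. Put
\[
\Delta^\varepsilon(\bu,\pi)=\Delta^{-\varepsilon}(\bu^\circ,\pi^\circ).
\]
\item Suppose that $\pi=\sigma\,\ell\,\tau$, and let $k=a-1+|\sigma|$. The same relabeling turns $\tau$ into a word $\pi''\in W(k+1,b-1)$. Exactly $k$ letters of $[b]$ do not occur in $\ell\,\tau$. Relabeling them by $[k]$ turns $\sigma$ into a word $\pi'\in W(a,k)$. Put
\[
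\Delta^\varepsilon(\bu,\pi)=\Delta^{\varepsilon}(\bu_k',\pi')*\Delta^{-\varepsilon}(\bu_k'',\pi'').
\]
\end{enumerate}
Let $D^\varepsilon(\bu,\pi)$ be the set of vertices with the sign $+$. For $\pi\in\Sn$ we write $\Delta(\pi)=\Delta^+(P_n,\pi)$ and $D(\pi)=D^+(P_n,\pi)\setminus\{u_0\}$.
\end{definition}

\begin{example}\label{ex:three}
Let $n=3$ and write points as $x_1x_2x_3$. Each $\Delta(\pi)$ has the vertices $123$ and $012$. The other two vertices are as follows.
\[
\begin{array}{c|cccccc}
\pi & 123 & 213 & 132 & 231 & 312 & 321\\ \hline
\text{vertices} & 001,000 & 023,000 & 002,001 & 002,003 & 013,023 & 013,003\\
D(\pi) & \varnothing & 023 & 002 & 003 & 013 & 013,003
\end{array}
\]
The six pairs are the edges of a hexagon. They are listed in the shelling order constructed below.
\end{example}

\begin{proposition}\label{prop:des}
The map $\pi\mapsto\Delta(\pi)$ is a bijection from $\Sn$ to the set of maximal simplices of $\TT_n$. Moreover, $u_0\in D^+(P_n,\pi)$ and $|D(\pi)|=\des(\pi)$.
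\end{proposition}

\begin{proof}
The map $\pi\mapsto\pi^\circ$ is a bijection from the words in case (1) to $W(a-1,b-1)$. For fixed $k$, the map $\pi\mapsto(\pi',\pi'')$ is a bijection from the words in case (2) to $W(a,k)\times W(k+1,b-1)$. So words obey the same recursion as the dissection of a run, and the first claim follows.

For $a=1$ only case (2) occurs, and $\bu_k'$ is again a run with $a=1$ and first vertex $u_0=w_0$. Since it inherits the sign, $u_0\in D^+(P_n,\pi)$.

Let $\chi(\pi)$ be $0$ if $\pi$ is empty and $1$ otherwise. We claim that
\[
|D^+(\bu,\pi)|=1+\des(\pi),\qquad |D^-(\bu,\pi)|=\chi(\pi)+\des(\pi).
\]
This holds for the empty word. In case (1) it follows by induction, because $\pi^\circ$ is non-empty and has the same descents as $\pi$. In case (2) it follows by induction from
\begin{align*}
\des(\sigma\,b\,\tau)&=\des(\sigma)+\chi(\tau)+\des(\tau),\\
\des(\sigma\,1\,\tau)&=\des(\sigma)+\chi(\sigma)+\des(\tau).\qedhere
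\end{align*}
\end{proof}

\subsection{Ordered Decompositions}
For a simplex $S$ and a set $D$ of its vertices, consider the half-open cone
\[
S[D]=\Big\{\,\sum_v c_v\,(v,1)\;\Big|\; c_v\ge0\text{ for all vertices $v$ of $S$, and } c_v>0\text{ for }v\in D\,\Big\}.
\]

\begin{definition}
An \emph{ordered decomposition} of $(S,D)$ is a sequence of such pairs $(T_1,D_1),\dots,(T_N,D_N)$ with $S=T_1\cup\dots\cup T_N$ and
\[
T_j[D_j]=\big(T_j[\varnothing]\cap S[D]\big)\setminus\bigcup_{i<j}T_i[\varnothing]\qquad\text{for all $j$.}
\]
\end{definition}

If $D=\varnothing$ and the $T_j$ form a triangulation, this says that $T_1,\dots,T_N$ is a shelling in which $T_j$ is attached along the facets opposite to the vertices in $D_j$.

We use two operations. First, a term of an ordered decomposition may be replaced by an ordered decomposition of that term. Second, an ordered decomposition $(T_j,D_j)_j$ of $(S,D)$ gives one of $(S*S',D\cup D')$, with terms $(T_j*S',D_j\cup D')$. This holds because the half-open cone of a join is the direct sum of the half-open cones of its factors.

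\begin{lemma}\label{lem:halves}
Subdivide the edge $[x,y]$ of a simplex $S$ at $w$. Let $T_1$ be the half containing $y$ and $T_2$ the half containing $x$. Let $E$ be a set of vertices of $S$ other than $x$ and $y$. Then $(T_1,D_1),(T_2,D_2)$ is an ordered decomposition of $(S,D)$ in each of the following cases:
\[
\begin{array}{c|ccc}
 & D & D_1 & D_2\\ \hline
\mathrm{(i)} & E & E & E\cup\{x\}\\
\mathrm{(ii)} & E\cup\{x\} & E\cup\{w\} & E\cup\{x\}\\
\mathrm{(iii)} & E\cup\{x,y\} & E\cup\{w\} & E\cup\{x,w\}
\end{array}
\]
\end{lemma}

\begin{proof}
Write $w=\alpha x+\beta y$ with $\alpha+\beta=1$, and put $\xi=c_x/\alpha$ and $\eta=c_y/\beta$. The cone over $T_1$ is given by $\eta\ge\xi$, and there the coefficients of $w$ and $y$ are $\xi$ and $\beta(\eta-\xi)$. The cone over $T_2$ is given by $\xi\ge\eta$, and there the coefficients of $w$ and $x$ are $\eta$ and $\alpha(\xi-\eta)$. Dividing $S[D]$ into the parts $\eta\ge\xi$ and $\xi>\eta$ gives the table.
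\end{proof}

For a run $\bu$, let $V^+(\bu)$ consist of its first vertex and let $V^-(\bu)$ consist of all its other vertices. The main observation is that splitting produces only these two patterns.

\begin{proposition}\label{prop:cells}
Let $\bu$ be a run of type $[a,b]$ with $a\le b$. Assign to its cells the vertex sets
\[
V^\varepsilon(\bu_k')\cup V^{-\varepsilon}(\bu_k'')\ \text{ for $C_k$},\qquad V^{-\varepsilon}(\bu^\circ)\ \text{ for $\bu^\circ$.}
\]
List the cells as $C_{b-1},\dots,C_{a-1},\bu^\circ$ if $\varepsilon=+$, and in the reverse order if $\varepsilon=-$, omitting $\bu^\circ$ if $a=1$. This is an ordered decomposition of $(\bu,V^\varepsilon(\bu))$.
\end{proposition}

\begin{proof}
We follow the subdivisions of the simplices $S_{k+1}$ from \eqref{eq:S} into $C_k$ and $S_k$.

Let $\varepsilon=+$. For $a\le j\le b$, give $S_j$ the set $\{u_{a-1}\}\cup\{u_j,\dots,u_{b-1}\}$. For $j=b$ this is $V^+(\bu)$. Apply Lemma~\ref{lem:halves} with $x=u_k$ and $y=w_{k+1}$. For $k\ge a$ we are in case (i). First comes $C_k$ with $\{u_{a-1}\}\cup\{u_{k+1},\dots,u_{b-1}\}$, then $S_k$ with its assigned set. For $k=a-1\ge1$ we are in case (ii). First comes $C_{a-1}$ with $\{w_{a-1}\}\cup\{u_a,\dots,u_{b-1}\}$, then $\bu^\circ$ with $\{u_{a-1},\dots,u_{b-1}\}$.

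Let $\varepsilon=-$. Give $S_j$ the set $\{u_a,\dots,u_{j-1}\}\cup\{w_j\}$. For $j=b$ this is $V^-(\bu)$. Apply Lemma~\ref{lem:halves} with $x=w_{k+1}$ and $y=u_k$. For $k\ge a$ we are in case (iii). First comes $S_k$ with its assigned set, then $C_k$ with $\{u_a,\dots,u_{k-1}\}\cup\{w_k,w_{k+1}\}$. For $k=a-1\ge1$ we are in case (ii). First comes $\bu^\circ$ with $\{w_{a-1}\}$, then $C_{a-1}$ with $\{w_a\}$.

All these sets are the ones in the statement. If $a=1$, the last subdivision is absent. Then $C_0=S_1$ already carries the required set for either sign, since $w_0=u_0$.
\end{proof}

\begin{theorem}\label{thm:shelling}
The triangulation $\TT_n$ has a shelling in which $\Delta(\pi)$ is attached along the $\des(\pi)$ facets opposite to the vertices in $D(\pi)$.
\end{theorem}

\begin{proof}
We claim that the pairs $(\Delta^\varepsilon(\bu,\pi),D^\varepsilon(\bu,\pi))$ for $\pi\in W(a,b)$, suitably ordered, form an ordered decomposition of $(\bu,V^\varepsilon(\bu))$. This is clear if $\bu$ is a point. Otherwise start with Proposition~\ref{prop:cells}, and insert the decompositions of $\bu_k'$, $\bu_k''$ and $\bu^\circ$ given by induction, using the two operations above. Within $C_k$, this orders the words first by $\pi'$ and then by $\pi''$. The signs in Proposition~\ref{prop:cells} are those in Definition~\ref{def:simplex}, so the claim follows.

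In particular we obtain an ordered decomposition of $(P_n,\{u_0\})$. The only lattice point of $P_n$ outside the hyperplane $x_1=0$ is $u_0$, and it belongs to each $D^+(P_n,\pi)$. So all half-open cones in this decomposition have the open ray through $(u_0,1)$ as a direct summand, with a complement inside $x_1=0$. Closing this ray gives an ordered decomposition of $(P_n,\varnothing)$ with terms $(\Delta(\pi),D(\pi))$. Proposition~\ref{prop:des} finishes the proof.
\end{proof}

\section{The Transfer Map}\label{sec:transfer}

The maximal simplices of the braid triangulation are
\[
B(\pi)=\{\,y\in\R^n\mid 0\le y_{\pi_1}\le\dots\le y_{\pi_n}\le1\,\},\qquad\pi\in\Sn.
\]
The vertices of $B(\pi)$ are the indicator vectors $v_i$ of the sets $\{\pi_{i+1},\dots,\pi_n\}$ for $0\le i\le n$. Hence $\BB_n$ is the complex of chains of subsets of $[n]$.

Let $B^\circ(\pi)$ be obtained by removing the facets opposite to the $v_i$ with $\pi_i>\pi_{i+1}$, that is, by requiring $y_{\pi_i}<y_{\pi_{i+1}}$ at the descents. These sets partition the cube, as one sees by sorting the coordinates of a point and breaking ties by their indices. Similarly, let $\Delta^\circ(\pi)$ be $\Delta(\pi)$ without the facets opposite to $D(\pi)$. By Theorem~\ref{thm:shelling}, these sets partition $P_n$.

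\begin{definition}
Order the vertices of $\Delta(\pi)$ as they appear in the iterated join of Definition~\ref{def:simplex}. Let $\varphi_\pi$ be the affine map which sends the $v_i$ at descents, in order, to the vertices in $D(\pi)$, and the remaining $v_i$, in order, to the remaining vertices of $\Delta(\pi)$. The \emph{transfer map} $\varphi\colon[0,1]^n\to P_n$ is given by $\varphi_\pi$ on $B^\circ(\pi)$.
\end{definition}

\begin{corollary}\label{cor:transfer}
The transfer map is a bijection. For each integer $t\ge1$, it restricts to a bijection between the points of $\frac1t\Z^n$ in the two polytopes. The triangulations $\TT_n$ and $\BB_n$ have the same $f$-vector, and the number of minimal non-faces of $\TT_n$ is the number of Sperner pairs of $[n]$.
\end{corollary}

\begin{proof}
Each $\varphi_\pi$ maps a unimodular simplex onto a unimodular simplex, so it is an affine automorphism of $\Z^n$. It maps $B^\circ(\pi)$ onto $\Delta^\circ(\pi)$, which proves the first two claims. It follows that $\varphi$ matches the relatively open faces of $\BB_n$ with those of $\TT_n$ and preserves their dimensions. In particular both complexes have the same number of non-adjacent pairs of vertices. In $\BB_n$ these are the Sperner pairs. In $\TT_n$ they are the minimal non-faces, by Corollary~\ref{cor:triang}.
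\end{proof}

Together with Corollary~\ref{cor:triang}, Proposition~\ref{prop:des} and Theorem~\ref{thm:shelling}, this proves the first theorem of the introduction.

\section{Braid Triangulations of the Lecture Hall Simplex}\label{sec:braid}

\begin{theorem}\label{thm:braid}
The simplex $P_n$ has a lattice triangulation isomorphic to $\BB_n$ if and only if $n\le3$.
\end{theorem}

\begin{proof}
For $n\le2$, both $\TT_n$ and $\BB_n$ consist of one segment or of two triangles with a common edge. For $n=3$, both are the join of an edge and a hexagon, by Example~\ref{ex:three}.

Let $n\ge4$, and suppose that $\KK$ is a lattice triangulation of $P_n$ isomorphic to $\BB_n$. It has $n!$ maximal simplices, and $n!$ is the normalized volume of $P_n$. So $\KK$ is unimodular.

We first locate the two vertices corresponding to $\varnothing$ and $[n]$. They are the only vertices lying in all maximal simplices. One of them is $u_0$, since all other lattice points of $P_n$ lie in the facet $Q=\conv(u_1,\dots,u_n)$. Call the other one $p$. Each face of $\KK$ of codimension one which contains $u_0$ and $p$ lies in two maximal simplices. So the edge $[u_0,p]$ is not contained in the boundary of $P_n$, and $p$ lies in the relative interior of $Q$. Therefore the link of $[u_0,p]$ is the triangulation $\KK'$ induced by $\KK$ on the boundary of $Q$.

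Thus $\KK'$ is isomorphic to the complex of chains of non-empty proper subsets of $[n]$. A chain of $n-3$ such subsets lies in six maximal chains if the two missing cardinalities are consecutive, and in four otherwise. We reach a contradiction by finding a face of $\KK'$ with $n-3$ vertices which lies in at least seven maximal faces.

Let $F=\conv(u_1,\dots,u_{n-3})$, and let $G\subseteq F$ be a face of $\KK'$ with $n-3$ vertices. The affine map
\[
\rho(x)=(n-2-x_{n-2},\;n-1-x_{n-1},\;n-x_n)
\]
sends $F$ to the origin, and it sends $u_{n-2}$, $u_{n-1}$, $u_n$ to
\[
r_1=(n-2,0,0),\qquad r_2=(n-2,n-1,0),\qquad r_3=(n-2,n-1,n).
\]
Three facets of $Q$ contain $F$, one for each pair $r_i,r_j$. In each of them, the maximal faces of $\KK'$ containing $G$ cover a neighborhood of a relative interior point of $G$. Hence the cones spanned by their images cover the cone spanned by $r_i$ and $r_j$. We count these faces.
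\begin{enumerate}
\item Consider the facet $\conv(F,u_{n-1},u_n)$. Since $n-2$ and $n-1$ are coprime, its lattice points lie in $F$ or on the edge $[u_{n-1},u_n]$. So each maximal face containing $G$ is the join of $G$ with a segment of length one on this edge. The edge has length $n$, hence there are $n$ such faces.
\item Consider the facet $\conv(F,u_{n-2},u_{n-1})$. Its affine hull is given by $x_1=0$ and $x_n=n$, and $\rho$ maps the lattice points of this affine space onto $\Z^2\times\{0\}$. If only one maximal face contained $G$, the images of its two other vertices would be a basis of this lattice lying on the rays of $r_1$ and $r_2$. But the primitive vectors $(1,0)$ and $(n-2,n-1)$ have determinant $n-1>1$. So there are at least two such faces.
\item The facet $\conv(F,u_{n-2},u_n)$ contains at least one such face.
\end{enumerate}
Altogether $G$ lies in at least $n+3\ge7$ maximal faces of $\KK'$, which is the desired contradiction.
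\end{proof}

\begin{corollary}
For $n\ge4$, no continuous bijection $[0,1]^n\to P_n$ is given by an integral affine map on each $B^\circ(\pi)$.
\end{corollary}

\begin{proof}
Such a map would be integral affine on each $B(\pi)$, so it would carry $\BB_n$ to an isomorphic lattice triangulation of $P_n$.
\end{proof}

\end{document}
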